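\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\rmd{{\rm d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The limit body of T\'oth's diminishing process in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T\'oth's diminishing process repeatedly intersects a convex body with the unit disc centred at a uniform point of that body. We describe its limit. Almost surely, the limit has infinitely many corners, all of which are sampled points, and the closure of the set of corners is a Cantor set of dimension strictly between $0$ and $1$. The rest of the boundary consists of unit arcs centred at the corners. After $n$ steps, the number of sides lies between two powers of $n$ with exponents in $(0,1/3)$.\\

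\textbf{R\'esum\'e.} Nous d\'ecrivons le corps limite du processus d\'ecroissant de T\'oth dans le disque. Presque s\^urement, l'adh\'erence de ses points anguleux est un ensemble de Cantor de dimension strictement comprise entre $0$ et $1$, et le reste de son bord est form\'e d'arcs de rayon $1$ centr\'es en ces points.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the closed unit disc of $\R^2$. The \textit{diminishing process} is the random sequence $(p_n,K_n)_{n\ge0}$ of points and convex bodies defined by two rules:
\begin{enumerate}
\item[i.] $p_0=0$ and $K_0=D$,
\item[ii.] given $p_0,\dots,p_n$, the point $p_{n+1}$ is uniform in $K_n$, and
$$K_{n+1}=K_n\cap(p_{n+1}+D).$$
\end{enumerate}

The boundary of $K_n$ is made of finitely many circular arcs of radius $1$. We call them \textit{sides} and write $S_n$ for their number. The \textit{limit body} is $K_\infty=\bigcap_nK_n$. A boundary point of a convex body is a \textit{corner} if it has more than one outer unit normal.

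The process is due to B\'alint T\'oth, who asked what can be said about the random body $K_\infty$. His question was about twenty years old when Ambrus, Kevei and V\'igh recorded it in \cite{AKV}, together with the observation that $K_\infty$ almost surely has constant width $1$. They solved the one-dimensional version, in which the limit is a unit segment whose centre has the arcsine law. Kevei and V\'igh \cite{KV} then treated the processes in which $D$ is replaced by a cube, a regular simplex or a regular polygon with an odd number of vertices. In these cases the state has a bounded number of parameters. For the disc it does not, and we know of no description of $K_\infty$ beyond its constant width.

Two related subjects give points of comparison. Fodor, Kevei and V\'igh studied the disc-polygon spanned by $n$ \emph{independent} uniform points of a fixed body. Its expected number of sides has order $n^{1/3}$ if the body is smooth with curvature greater than $1$ \cite{FKV14}, and order $\log n$ if the body is a disc-polygon with corners \cite{FKV23}. Zamfirescu \cite{Zam} proved that, on a curve of constant width $1$ which is typical in the sense of Baire, the radius of curvature takes only the values $0$ and $1$ (see \cite{BS} for higher dimensions).

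In this paper we answer T\'oth's question by determining the almost sure structure of $K_\infty$: it is a Reuleaux polygon with infinitely many sides, which fill the gaps of a Cantor set. The proofs treat opposite parts of the boundary as two competitors for curvature. Section \ref{sec:main} states the results and sketches the argument, and Section \ref{sec:prelim} fixes the notation. Section \ref{sec:gap} contains the local estimates. In Section \ref{sec:corners} we show that almost every direction is eventually captured by a corner, and in Section \ref{sec:branch} that the remaining directions form a set of positive dimension. Section \ref{sec:sides} applies these results to the bodies $K_n$.

\section{Main results and outline of proof}\label{sec:main}

\begin{theorem}\label{thm:shape}
There are deterministic constants $0<\alpha\le\beta<1$ such that the following holds almost surely.
\begin{enumerate}
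\item[(i)] $K_\infty$ has infinitely many corners, and each is one of the points $p_n$.
\item[(ii)] The closure $\mathcal C$ of the set of corners is a Cantor set. The components of $\partial K_\infty\setminus\mathcal C$ are circular arcs of radius $1$, one centred at each corner.
\item[(iii)] The Hausdorff and upper box dimensions of $\mathcal C$ satisfy
$$\alpha\le\dim_H\mathcal C\le\overline{\dim}_B\,\mathcal C\le\beta.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sides}
With the same constants, almost surely as $n\to\infty$,
$$n^{\alpha/3-o(1)}\le S_n\le n^{\beta/3+o(1)}$$
and
$$\area(K_n\setminus K_\infty)\le\per(K_n)-\pi\le n^{-1+\beta/3+o(1)}.$$
\end{theorem}

Thus $S_n$ follows neither the smooth nor the polygonal regime of independent points. We do not compute the dimension of $\mathcal C$, and we do not prove that one may take $\alpha=\beta$.

We now sketch the proof. In suitable coordinates, the support function of the sampled points in two opposite ranges of directions is a pair of convex piecewise affine functions $A,B$ with $A+B\le\varphi$, where $\varphi(x)=\sqrt{1+x^2}$. Random lines arrive, and each raises $A$ or $B$ if the constraint allows it. In the limit $A_\infty+B_\infty=\varphi$, so the two functions share the curvature of $\varphi$. An interval on which one of them is affine corresponds to a corner facing a unit arc.

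The gap $\varphi-A-B$ at time $t$ is at most of order $t^{-2/3}$. A long affine piece of $A$ is then overwritten at a rate at most of order $t^{-4/3}$, which is integrable, so the piece has a good chance of surviving forever (Lemma \ref{lem:persist}). Such a piece appears at any scale with probability bounded below (Lemma \ref{lem:trial}). Iterating gives Theorem \ref{thm:frozen}, from which (i), (ii) and the upper bound in (iii) follow.

For the lower bound we follow intervals on which both functions receive some curvature. Such an interval always contains a smaller one of the same kind. It contains three of them with probability bounded below, unless the sharing is very uneven or the gap is unusually small. A Lyapunov function shows that, in spite of these two obstacles, splitting occurs at a positive fraction of the scales (Proposition \ref{prop:freq}).

\section{Preliminary notation and remarks}\label{sec:prelim}

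We write $u_\theta=(\cos\theta,\sin\theta)$, and $h_X(v)=\sup_{z\in X}\langle z,v\rangle$ for the support function of a set $X$. The length of an interval $J$ is $|J|$. The letters $c,C$ denote positive constants whose values may vary. They are deterministic unless we say otherwise.

1. \textbf{Disc-polygons.} A \textit{configuration} is a finite set $P\ni0$ of diameter less than $1$. Put $P^*=\bigcap_{p\in P}(p+D)$ and $P^{**}=\bigcap_{z\in P^*}(z+D)$, so that $P\subset P^{**}\subset P^*$. We use two standard facts (see \cite{BLNP}). First, unless $P=\{0\}$, the set $P^{**}$ is bounded by finitely many unit arcs with endpoints in $P$. Second, if $u$ is a unit vector and $z$ maximizes $\langle\cdot,u\rangle$ on $P^*$, then $P^*\subset z-u+D$. The second fact gives $z-u\in P^{**}\subset z+D$, whence
\begin{equation}\label{eq:dual}
h_{P^*}(v)+h_{P^{**}}(-v)=|v|,\qquad v\in\R^2.
\end{equation}
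Therefore $W(P)=\frac12(P^*+P^{**})$ has constant width $1$, and $P\subset W(P)\subset P^*$. This construction is due to Maehara \cite{Mae}.

2. \textbf{Mixed areas.} (see \cite[Section 5.1]{Sch}) The sets $P^*$, $P^{**}$ and all bodies of constant width $1$ are Minkowski summands of $D$. The length measure $s_X$ of such a summand $X$ is at most Lebesgue measure on the circle. If $X\subset X'$ are two summands, the symmetry of mixed areas gives
\begin{equation}\label{eq:mixed}
\area(X'\setminus X)=\tfrac12\int(h_{X'}-h_X)\,\rmd(s_X+s_{X'})\le\per X'-\per X,
\end{equation}
since $\per X=\int_0^{2\pi}h_X(u_\theta)\,\rmd\theta$.

3. \textbf{Continuous time.} Let points arrive according to a Poisson process of unit intensity on $\R^2\times(0,\infty)$, with filtration $(\F_t)$. Starting from a configuration $P_0$, a point arriving at time $t$ is \textit{accepted}, and added to $P_{t-}$, if it lies in $P_{t-}^*$. This defines a strong Markov process $(P_t)$ on configurations, and we put $K(t)=P_t^*$. When $P_0=\{0\}$, the accepted points have the law of $(p_n)_{n\ge1}$. Since $c\le\area K(t)\le\pi$, the $n$-th acceptance a.s.\ occurs at a time between $cn$ and $Cn$ for large $n$. It is thus enough to work in continuous time. All the constants below are uniform in $P_0$.

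4. \textbf{Charts.} For $p\in\R^2$ let $\ell_p(x)=\langle p,(x,1)\rangle$. This identifies points with affine functions, and area with Lebesgue measure on slopes and intercepts. Define
$$A_t=\max_{p\in P_t}\ell_p,\qquad B_t=\max_{p\in P_t}(-\ell_p),\qquad g_t=\varphi-A_t-B_t>0,$$
where $\varphi(x)=\sqrt{1+x^2}$. We drop the index $t$ for the initial configuration, and write $A_\infty,B_\infty$ for the increasing limits. Note that $0<\varphi''\le1$ and $|\varphi'''|\le1$ on $\R$, and that $\varphi''\ge1/3$ on $[-1,1]$.

The same definitions can be made after any rotation of the plane, and each choice is called a \textit{chart}. The rotation by $\pi$ exchanges $A$ and $B$. Finitely many charts suffice for the vectors $(x,1)$ with $|x|<1/2$ to cover all directions.

5. \textbf{Mass distribution principle.} (see \cite[Chapter 2]{Fal}) Suppose that a probability measure $\mu$ is carried by a Borel set $X\subset\R$, and that
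$$\liminf_{s\to0}\frac{\log\mu((y-s,y+s))}{\log s}\ge\alpha$$
for $\mu$-almost every $y$. Then $\dim_HX\ge\alpha$.

\section{Dynamics of the gap}\label{sec:gap}

\subsection{Decay of the gap}

\begin{lemma}\label{lem:slope}
For every configuration $P$:
\begin{enumerate}
\item[(a)] $\sqrt g$ is $1$-Lipschitz.
\item[(b)] If $p\in P^*$ and $\ell_p(x)\ge A(x)$, the slope of $\ell_p$ is within $3\sqrt{g(x)}$ of both one-sided derivatives of $A$ at $x$.
\item[(c)] Suppose that $g\le L^2$ on an interval $I$ of length $L$. The slopes of the functions $\ell_p$, $p\in P^*$, which exceed $A$ somewhere on $I$ lie in an interval of length $10L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|p-p'|\le1$, the function $f=\varphi-\ell_p+\ell_{p'}$ satisfies $f\ge0$ and $f''\le1$ on $\R$. Hence $|f'|\le\sqrt{2f}$. As $g$ is a minimum of finitely many such functions, its one-sided derivatives satisfy $|g'|\le\sqrt{2g}$. This gives (a).

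For (b), choose $p'\in P$ with $-\ell_{p'}(x)=B(x)$. Then $f(x)\le g(x)$, so $|f'(x)|\le\sqrt{2g(x)}$. The same holds when $p$ is replaced by a point of $P$ attaining $A(x)$, and we subtract.

In (c), $A'+B'=\varphi'-g'$ varies by at most $4L$ on $I$. Both terms are non-decreasing, so $A'$ varies by at most $4L$. Now use (b).
\end{proof}

\begin{lemma}\label{lem:cap}
Let $P$ be a configuration, $u$ a unit vector and $G=1-h_P(u)-h_P(-u)$. The points $z\in P^*$ such that $\langle z,v\rangle\ge h_P(v)+G/6$ for $v=u$ or $v=-u$ form a set of area at least $cG^{3/2}$.
\end{lemma}

\begin{proof}
Take $u$ vertical. Put
$$e_\pm=h_{P^{**}}(\pm u)-h_P(\pm u),\qquad d=1-h_{P^{**}}(u)-h_{P^{**}}(-u).$$
Then $G=d+e_++e_-$. By \eqref{eq:dual}, $d=h_{P^*}(\pm u)-h_{P^{**}}(\pm u)\in[0,1]$, and $P^*$ has height $1+d$.

Suppose that $e_+\ge G/3$. The top point of $P^{**}$ then lies on a unit arc whose endpoints are lower by at least $e_+$. So $P^{**}$ contains a circular segment of height $e_+/2$ at its top. This segment has area at least $cG^{3/2}$, and all its points qualify. The case $e_-\ge G/3$ is the same.

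Suppose now that $d\ge G/3$. All points of the top and bottom caps of $P^*$ of height $d/2$ qualify. Join a top point of $P^*$ to a bottom point by a line, and let $\xi(z)$ be the signed horizontal distance from $z$ to this line. Let $\omega$ be the maximum of $|\xi|$ over the two caps. One of the caps contains a triangle of area $\omega d/4$, so it suffices to prove that $\omega\ge c\sqrt d$.

By convexity, a point of $P^*$ at vertical distance $y\ge d/2$ from the top has $|\xi|\le2\omega y/d$, and likewise for the bottom. For $x=\pm d/(2\omega)$, the affine function $\langle z,u\rangle+x\xi(z)$ therefore varies by at most $1+2d$ on $P^*$. For one of the two signs its gradient has norm at least $\sqrt{1+x^2}$. All widths of $P^*$ are at least $1$, so $1+x^2\le(1+2d)^2\le1+8d$. Hence $\omega\ge\sqrt d/6$.
\end{proof}

\begin{proposition}\label{prop:gap}
\begin{enumerate}
\item[(a)] For $x\in[-1,1]$ and $k\ge1$, $\E[g_t(x)^k]\le C_kt^{-2k/3}$.
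\item[(b)] If $J\subset[-1,1]$ and $0<\gamma\le|J|^2$, the first time at which $\max_Jg_t\le\gamma$ has expectation at most $C|J|\gamma^{-2}$.
\item[(c)] Almost surely, $\max_{[-1,1]}g_t\le t^{-2/3+o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The process $g_t(x)$ is non-increasing. By Lemma \ref{lem:cap}, it loses at least a sixth of its value at rate at least $cg_t(x)^{3/2}$. By Jensen's inequality, $m(t)=\E[g_t(x)^k]$ satisfies $m'\le-cm^{1+3/(2k)}$. This proves (a).

Taking $k=3$, we get $\P(g_t(x)>\gamma/4)\le C\gamma^{-3}t^{-2}$. So the expected time until $g_t(x)\le\gamma/4$ is at most $C\gamma^{-3/2}$. Summing over a grid of mesh $\sqrt\gamma/2$ in $J$ and using Lemma \ref{lem:slope}(a) gives (b).

For (c), apply (a) with large $k$ at the times $t=2^j$ on a grid of mesh $1/t$. Then use the Borel--Cantelli lemma, Lemma \ref{lem:slope}(a) and monotonicity.
\end{proof}

For every $v$ we have
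\begin{equation}\label{eq:sandwich}
h_{P_t}(v)\le h_{K_\infty}(v)\le h_{K(t)}(v)\le|v|-h_{P_t}(-v).
\end{equation}
We thus recover the fact that $K_\infty$ has constant width $1$. Moreover $A_\infty(x)=h_{K_\infty}((x,1))$ and $A_\infty+B_\infty=\varphi$. Both functions are convex, so both have $1$-Lipschitz derivatives.

A \textit{breakpoint} is a point at which $A_t$ or $B_t$ is not differentiable. Let $N_J(t)$ be the number of breakpoints created in $J$ during $(0,t]$, including those which disappear later.

\begin{lemma}\label{lem:break}
For $J\subset[-1,1]$, $\E[N_J(t)]\le C|J|t^{1/3}$.
\end{lemma}

\begin{proof}
A line creating a breakpoint of $A_t$ at $x$ passes through $(x,A_{t-}(x))$ with a slope $A_{t-}'(x)+s$, where $|s|\le3\sqrt{g_{t-}(x)}$ by Lemma \ref{lem:slope}(b). The map from $(x,s)$ to the line has Jacobian $|s|$. Counting both $A$ and $B$, breakpoints are created in $J$ at rate at most $18\int_Jg_{t-}(x)\,\rmd x$. Now apply Proposition \ref{prop:gap}(a).
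\end{proof}

\subsection{Steering the process in an interval}

Whether a line is accepted may depend on distant directions. The next lemma provides lines for which it does not.

\begin{lemma}\label{lem:complete}
Let $I=[x_1,x_2]\subset[-1,1]$, and let $A,B$ be continuous convex functions with $g=\varphi-A-B>0$ on $I$. Suppose that $g(x_1),g(x_2)\le w^2/6$. There are convex functions $\bar A\ge A$ and $\bar B\ge B$ on $I$ such that:
\begin{enumerate}
\item[(a)] $\bar A=A$ and $\bar B=B$ at $x_1$ and $x_2$,
\item[(b)] $\bar A+\bar B\le\varphi$, with equality on $[x_1+w,x_2-w]$,
\item[(c)] $\varphi-\bar A$ is convex on $I$,
\item[(d)] every interval on which $B$ is affine is a union of at most three intervals, on each of which $\bar A$ or $\varphi-\bar A$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar A$ be the largest convex function which is at most $\varphi-B$ on $I$ and at most $A$ at $x_1,x_2$. Then $\bar A\ge A$, with equality at the endpoints, and $\bar A$ is continuous. Put $F=\varphi-\bar A\ge B$ and $Z=\{F=B\}$. By maximality, $\bar A$ is affine on each component of $I\setminus Z$, and there $F''=\varphi''$. At a point of $Z$, any supporting line of $B$ supports $F$. So $F$ has a local supporting line at every interior point, which implies (c).

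Let $\bar B$ be the largest convex function which is at most $F$ on $I$ and at most $B$ at $x_1,x_2$. Then $B\le\bar B\le F$ and (a) holds. In particular $\bar B=F$ on $Z$.

Take $x\in[x_1+w,x_2-w]\setminus Z$ and let $k$ be the tangent of $F$ at $x$. We claim that $k(x_1)\le B(x_1)$. If $Z$ misses $[x_1,x]$, then
$$F(x_1)-k(x_1)\ge w^2/6\ge F(x_1)-B(x_1).$$
If $Z$ contains a point $z\in[x_1,x]$, the concave function $k-B$ is positive at $x$ and non-positive at $z$, hence non-positive at $x_1$. The claim follows, and similarly $k(x_2)\le B(x_2)$. Thus $k\le\bar B$ and $\bar B(x)=F(x)$, proving (b).

Finally, if $B$ is affine on $J$, then $F-B$ is convex and non-negative on $J$. So $Z\cap J$ is an interval, possibly empty, and (d) follows.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $I\subset[-1,1]$ have length $L\le1/4$, and suppose that $g\le L^2$ on $I$. Let $(f_i)$ and $(k_j)$ be affine functions, at most $n$ in all. Assume that $f_i\le A$ and $k_j\le B$ at both endpoints of $I$, and that
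\begin{equation}\label{eq:compat}
\big(A\vee\max_if_i\big)+\big(B\vee\max_jk_j\big)\le\varphi\quad\text{on }I.
\end{equation}
Let $\nu\in(0,1)$. With probability at least $c(n,\nu)>0$, at time $t=L^{-3}$ we have
$$A_t=A\vee\max_i\tilde f_i,\qquad B_t=B\vee\max_j\tilde k_j\qquad\text{on }I,$$
for affine functions such that $f_i-\tilde f_i$ and $k_j-\tilde k_j$ take values in $[0,\nu L^2]$ on $I$.
\end{lemma}

\begin{proof}
We may discard each $f_i$ which is at most $A$ on $I$, and each $k_j$ which is at most $B$ on $I$. To $f_i$ we attach the target set
$$\{p:\ 0\le f_i-\ell_p\le\nu L^2\text{ on }I\},$$
which has area $\nu^2L^3$. To $k_j$ we attach the analogous set defined with $-\ell_p$. Let $R$ be the set of $p\in P^*$ such that $\ell_p>A$ or $-\ell_p>B$ somewhere on $I$. In the first case $\max_I(\ell_p-A)\in(0,L^2]$, and the second case is symmetric. So Lemma \ref{lem:slope}(c) gives $\area R\le20L^3$.

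Consider the points arriving by time $L^{-3}$ in the union of $R$ and the targets. With probability at least $e^{-20-n}\nu^{2n}/n!$, they are as numerous as the targets and fall in the successive targets, in a prescribed order. We work on this event. No other arrival can alter $A_t$ or $B_t$ on $I$, and we treat these arrivals in turn.

Let $p$ be the point arriving in the target of $f_i$, at time $t$; the case of $k_j$ is symmetric. If $p$ is accepted, it does not alter $B_t$ on $I$. Indeed $\ell_p\ge A-L^2$ somewhere on $I$, and all slopes are at most $1$ in absolute value. So on $I$,
$$-\ell_p-B\le3L-(A+B)\le3L+L^2-1<0.$$

It remains to show that $p$ is accepted if $\ell_p>A$ somewhere on $I$. The convex cone $\{v:\langle p,v\rangle>h_{P_0}(v)\}$ meets $I\times\{1\}$ and contains neither of its endpoints. Hence it lies in the cone spanned by $I\times\{1\}$. For $v$ in the latter cone, \eqref{eq:compat} and induction give $\langle p,v\rangle+h_{P_{t-}}(-v)\le|v|$. For all other $v$, this inequality follows from $\langle p,v\rangle\le h_{P_{t-}}(v)$. Thus $p\in P_{t-}^*$.
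\end{proof}

\section{Formation of corners}\label{sec:corners}

\subsection{Affine pieces which survive}

\begin{lemma}\label{lem:persist}
Suppose that $A$ is affine and $g\le\eta$ on $[x-2w,x+2w]\subset[-1,1]$. There is a stopping time $T$ such that $A_\infty=A$ on $[x-w,x+w]$ when $T=\infty$, and
$$\P(t\le T<\infty)\le C\,\frac{\sqrt\eta}{w}\,(1+t\eta^{3/2})^{-1/6},\qquad t\ge0.$$
\end{lemma}

\begin{proof}
Let $t_0=0$ and $t_k=8^k\eta^{-3/2}$ for $k\ge1$. Put $w_k=w(1+2^{-k/2})$, $I_k=[x-w_k,x+w_k]$ and $d_k=w_k-w_{k+1}\ge2^{-k/2}w/4$. Let $T$ be the first time $t$ such that, for the $k$ with $t\in(t_k,t_{k+1}]$, the functions $A_t$ and $A$ differ somewhere on $I_{k+1}$. Let $\gamma_k$ be the larger of the values of $g_{t_k}$ at the endpoints of $I_k$. The hypothesis and Proposition \ref{prop:gap}(a) give $\E[\gamma_k^2]\le C\eta^216^{-k}$.

If $T>t_k$, then $A_{t_k}=A$ on $I_k$. Suppose that a point $p$ causes $T\in(t_k,t_{k+1}]$. It belongs to $K(t_k)$, so the affine function $f=\ell_p-A$ is at most $\gamma_k$ on $I_k$. Also $f$ is positive at an endpoint $y$ of $I_{k+1}$, say the right one. Then $f(y)\in(0,\gamma_k]$ and
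$$f(y+d_k)=2f(y)-f(y-d_k)\in[-\gamma_k,\gamma_k].$$
So $p$ lies in an $\F_{t_k}$-measurable set of area at most $4\gamma_k^2/d_k$. Therefore
$$\P(t_k<T\le t_{k+1})\le\frac{4t_{k+1}\E[\gamma_k^2]}{d_k}\le C\,\frac{\sqrt\eta}{w}\,2^{-k/2},$$
and we sum over $k$.
\end{proof}

We fix $c_0\in(0,1)$ so that $\P(T<\infty)\le1/2$ when $\eta=c_0w^2$.

\begin{lemma}\label{lem:trial}
There are constants $\rho_0,c_1,c_2\in(0,1)$ and $c_3\in[1,2]$ with the following property. Suppose that $A$ and $B$ are affine on an interval $J\subset[-\frac12,\frac12]$ of length $\rho\le\rho_0$, and put $w=c_1\rho$. With probability at least $c_2$, at time $t=c_3\rho^{-3}$ there is an interval $I\subset J$ of length $4w$ on which $g_t\le c_0w^2$ and one of $A_t,B_t$ is affine.
\end{lemma}

\begin{proof}
Let $I'$ be concentric with $J$, of length $L=\Lambda\rho\le1/4$. By Lemma \ref{lem:break} and Proposition \ref{prop:gap}(a), there is an integer $n_0$, independent of $\Lambda$, such that the following holds with probability at least $1/2$ at time $\rho^{-3}$. Fewer than $n_0$ breakpoints lie inside $J$, and the gap is at most $n_0\rho^2$ at both endpoints of $I'$. Choose
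$$\Lambda=\sqrt{96n_0},\qquad\rho_0=\frac1{4\Lambda},\qquad c_1=\frac1{24n_0},\qquad c_3=1+\Lambda^{-3}.$$
We restart the process on this event. Lemma \ref{lem:slope}(a) gives $g\le L^2$ on $I'$.

Apply Lemma \ref{lem:complete} on $I'$ with margin $L/4$, so that $\bar A+\bar B=\varphi$ on $J$. By part (d) of that lemma, $J$ contains an interval of length $8w$ on which $A$, $B$ and one of $\bar A,\bar B$ are affine. The rest of the argument is symmetric, so say that $\bar A$ is affine there. Let $I$ be the middle half of this interval. Since $\bar A-A$ is affine and non-negative on the whole interval,
$$\max_I(\bar A-A)\le3\min_I(\bar A-A).$$

Put $\zeta=c_0w^2/5$. We use Lemma \ref{lem:steer} on $I'$ with $\nu L^2=\zeta$. As $k_j$ we take a bounded number of tangents of $\bar B$ whose maximum is at least $\bar B-\zeta$ on $I$. If $\min_I(\bar A-A)\ge\zeta$, we take a single $f_1$, the affine function equal to $\bar A$ on $I$. Otherwise we take no $f_i$. The hypotheses hold by Lemma \ref{lem:complete}(a) and (b). In both cases the resulting $A_t$ is affine and at least $\bar A-3\zeta$ on $I$, while $B_t\ge\bar B-2\zeta$ there. Hence $g_t\le5\zeta$ on $I$.
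\end{proof}

\subsection{Iteration over the scales}

Call an interval \textit{frozen} if, on this interval, $A_\infty=\ell_p$ or $B_\infty=-\ell_p$ for some $p\in\bigcup_tP_t$. The next proof is a first moment argument of the kind used for random recursive constructions \cite{MW}. It needs no independence between branches.

\begin{theorem}\label{thm:frozen}
There is a constant $\beta\in(0,1)$ such that, almost surely, $[-\frac12,\frac12]$ is covered up to a null set by frozen intervals $F_i$ with $\sum_i|F_i|^\beta<\infty$.
\end{theorem}

\begin{proof}
A \textit{cell} is a pair $(J,\sigma)$, where $\sigma$ is a stopping time and $J\subset[-\frac12,\frac12]$ is an $\F_\sigma$-measurable interval of length at most $\rho_0$ on which $A_\sigma$ and $B_\sigma$ are affine. A cell is ignored on $\{\sigma=\infty\}$. Generation $0$ is a finite subdivision of $[-\frac12,\frac12]$ into cells with $\sigma=0$.

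We now define the children of a cell, counting time from $\sigma$ and conditioning on $\F_\sigma$. Let $\rho=|J|$ and $t_1=c_3\rho^{-3}$. If the event of Lemma \ref{lem:trial} occurs, let $F$ be the middle half of the leftmost admissible interval $I$. Let $T$ be the time given by Lemma \ref{lem:persist}, with $\eta=c_0w^2$, for the process restarted at $t_1$. If the event fails, put $F=\emptyset$ and $T=0$. The children are:
\begin{itemize}
\item the pieces into which the breakpoints at time $t_1$ cut $J\setminus F$, with time $t_1$;
\item if $T<\infty$, the pieces into which the breakpoints at time $t_1+T$ cut $F$, with time $t_1+T$.
\end{itemize}
Numbering each kind from left to right makes them cells. If $T=\infty$, then $F$ is frozen.

Let $J_1,\dots,J_n$ be the children and $X=\sum_i|J_i|/\rho\le1$. With probability at least $c_2/2$, an interval of length $2c_1\rho$ is frozen and left out. So $\E[X]\le1-c_1c_2$.

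Next, $n\le3+N_J(\tau)$ with $\tau=t_1+T\mathbf 1_{\{T<\infty\}}$. For $y\ge2$, Lemmas \ref{lem:persist} and \ref{lem:break} give
$$\P(N_J(\tau)>y)\le\P(\tau>y^2\rho^{-3})+\P\big(N_J(y^2\rho^{-3})>y\big)\le Cy^{-1/3}.$$
Thus $\E[n^{1/4}]\le C$. For $0<s<1/4$, two applications of H\"older's inequality and the bound $X\le1$ give
$$\E\Big[\sum_i(|J_i|/\rho)^{1-s}\Big]\le\E[n^sX^{1-s}]\le C^{4s}(1-c_1c_2)^{1-4s}.$$
Fix $s$ so small that the right-hand side is less than $1$, and let $\beta=1-s$.

The expected sum of $|J|^\beta$ over generation $k$ now decreases geometrically in $k$. Hence the sum over all cells is a.s.\ finite, and the total length of generation $k$ tends to $0$. Each cell is the union of its children and of at most one frozen interval. These frozen intervals have the required properties.
\end{proof}

\subsection{Application to the limit body}

We now prove parts (i) and (ii) of Theorem \ref{thm:shape}, and the upper bound in (iii).

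Let $z(\theta)$ be the point of $K_\infty$ with outer normal $u_\theta$. In a chart it equals $(A_\infty'(x),A_\infty(x)-xA_\infty'(x))$, so the map $z$ is well defined and Lipschitz. Constant width gives $z(\theta)=z(\theta+\pi)+u_\theta$.

For a corner $v$, let $U_v$ be the interior of the arc $z^{-1}(v)$, and let $U_v'=U_v+\pi$. In a chart, the arcs $U_v$ and $U_v'$ correspond to the maximal open intervals on which $A_\infty$, respectively $B_\infty$, is affine. All these arcs are disjoint, because $\varphi$ is strictly convex. Let $\Sigma$ be the complement of their union in the circle. It is closed, it is invariant under $\theta\mapsto\theta+\pi$, and it is non-empty since the circle is connected.

Apply Theorem \ref{thm:frozen} in finitely many charts. The interior of a frozen interval lies in one of the arcs. So $\Sigma$ is a null set, and each arc is covered up to a null set by the frozen intervals whose interiors it contains. Consequently every corner is a sampled point, and $\sum_v|U_v|^\beta<\infty$ by subadditivity of $y\mapsto y^\beta$. As in \cite{BT}, we deduce that, with a random constant $C$,
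\begin{equation}\label{eq:mink}
\mathrm{Leb}\{\theta:\dist(\theta,\Sigma)\le y\}\le2\sum_v\min(|U_v|,2y)\le Cy^{1-\beta}.
\end{equation}
Hence $\Sigma$ and $z(\Sigma)$ have upper box dimension at most $\beta$. In particular $z(\Sigma)$ is totally disconnected.

Suppose that $\theta$ is isolated in $\Sigma$, so that it is a common endpoint of two arcs. Up to adding $\pi$, there are two cases. If the arcs are $U_v$ and $U_{\tilde v}$, then $v=z(\theta)=\tilde v$, so $\theta\in U_v$, which is impossible. If they are $U_v$ and $U_{\tilde v}'$, then $v=\tilde v+u_\theta$. But a.s.\ no two sampled points are at distance exactly $1$. Thus $\Sigma$ is perfect. The map $z$ is at most two-to-one on $\Sigma$, so $z(\Sigma)$ is perfect as well. It is therefore a Cantor set.

Every corner lies in $z(\Sigma)$, because the endpoints of $U_v$ belong to $\Sigma$. Conversely, suppose that a neighbourhood of some $\theta\in\Sigma$ meets no $U_v$. Then $B_\infty''=0$ almost everywhere near $\theta$. Since $B_\infty'$ is Lipschitz, $B_\infty$ is affine there, which contradicts $\theta\in\Sigma$. So the corners are dense in $z(\Sigma)$. This shows that $\mathcal C=z(\Sigma)$ and that there are infinitely many corners. The rest of $\partial K_\infty$ is the disjoint union of the open arcs $z(U_v')=\{v+u_\theta:\theta\in U_v'\}$.\qed

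\section{Branching of the remaining directions}\label{sec:branch}

In this section we prove the lower bound in Theorem \ref{thm:shape}(iii).

\subsection{Nodes and their children}

Let $M_t(x)=h_{W(P_t)}((x,1))$ and $M_\infty=A_\infty$. Both $M_t$ and $\varphi-M_t$ are convex, and
\begin{equation}\label{eq:M}
A_s\le M_t\le\varphi-B_s=A_s+g_s,\qquad s\le t\le\infty.
\end{equation}
For an interval $J=[x-r,x+r]\subset[-1,1]$, which we say has \textit{radius} $r$, put
$$\Delta_Jf=f(x-r)+f(x+r)-2f(x).$$
Then $r^2/3\le\Delta_J\varphi\le r^2$. The sharing of curvature on $J$ is measured by
$$q_t(J)=\frac{\Delta_JM_t}{\Delta_J\varphi}\in[0,1],\qquad b_t(J)=\min\{q_t(J),1-q_t(J)\}.$$

Fix $\eps_0=10^{-5}$ and $r_0=10^{-12}$. A \textit{node} is a pair $(J,\sigma)$, where $\sigma$ is a finite stopping time and $J\subset[-1,1]$ is an $\F_\sigma$-measurable interval of radius $r\le r_0$, such that
$$b:=b_\sigma(J)>0\qquad\text{and}\qquad\max_Jg_\sigma\le\eps_0br^2.$$
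By \eqref{eq:M}, a node satisfies
\begin{equation}\label{eq:stable}
|q_t(J)-q_\sigma(J)|\le12\eps_0b\le b/10,\qquad\sigma\le t\le\infty.
\end{equation}
We also attach to it the quantity $Y=r/\sqrt{\min_Jg_\sigma}$, which is large when the gap is unusually small somewhere on $J$.

Given an integer $\lambda\ge\lambda_0:=1000$, let $\sigma'$ be the first time $t\ge\sigma+r^{-3}$ at which
$$\max_Jg_t\le\eps_0\,\frac b{800}\Big(\frac r\lambda\Big)^2.$$
The node \textit{splits} if $J$ contains three non-overlapping intervals of radius $r/\lambda$ with $b_{\sigma'}\ge b/800$. Its children are then the outer two. Otherwise it has one child, a subinterval of radius $r/\lambda$ which maximizes $b_{\sigma'}$. We always make the leftmost choice. Children carry the time $\sigma'$, and we write $b',Y'$ for the parameters of a child.

\begin{lemma}\label{lem:child}
The children are nodes, and so is the middle interval of a split. Moreover:
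\begin{enumerate}
\item[(a)] If the node does not split, then $b'\ge9b/10$. If in addition $b<1/32$, then $b'\ge16b$.
\item[(b)] For either child, $\E[Y'\mid\F_\sigma]\le Y/\lambda+C(\lambda)/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|j|<\lambda$, let $J_j$ have centre $x+jr/\lambda$ and radius $r/\lambda$. Then
$$\Delta_Jf=\sum_j(\lambda-|j|)\Delta_{J_j}f.$$
Write $q=q_{\sigma'}$. It follows that $q(J)$ is an average of the $q(J_j)$ with weights at most $3/\lambda$. Since $q$ depends continuously on the centre, some subinterval of radius $r/\lambda$ has the value $q(J)$. Together with \eqref{eq:stable}, this proves the first part of (a). The assertion about nodes now follows from the definition of $\sigma'$.

Suppose that $b<1/32$, and by symmetry that $q_\sigma(J)=b$. Assume first that all $q(J_j)$ are less than $16b$, and let $N$ of them be at least $b/2$. Then
$$\frac{9b}{10}\le\frac b2+\frac{48Nb}\lambda,$$
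so $N\ge\lambda/120>5$ and the node splits. Hence, if it does not split, some $q(J_j)$ is at least $16b$. Another is at most $11b/10$, so the value $16b<1/2$ is attained. This proves (a).

For (b), put $\eta_t=\min_Jg_t$ and let $y<\eta_\sigma$. Suppose that the arrival of $p$ at time $t$ first brings $\eta_t$ down to $y$ or less. Up to exchanging $A$ and $B$, the function $\ell_p$ exceeds $A_{t-}$ somewhere on $J$, and
$$\min_J(\varphi-B_{t-}-\ell_p)\in[0,y].$$
By Lemma \ref{lem:slope}(c), such arrivals occur at total rate at most $40ry$. Proposition \ref{prop:gap}(b) gives $\E[\sigma'-\sigma\mid\F_\sigma]\le C(\lambda)b^{-2}r^{-3}$. Therefore
$$\P(\eta_{\sigma'}\le y\mid\F_\sigma)\le C(\lambda)\,\frac y{b^2r^2}.$$
Integrating, we obtain $\E[\eta_{\sigma'}^{-1/2}\mid\F_\sigma]\le\eta_\sigma^{-1/2}+C(\lambda)/(br)$. Since $Y'\le(r/\lambda)\eta_{\sigma'}^{-1/2}$, this proves (b).
\end{proof}

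\begin{lemma}\label{lem:split}
For every $Y_0>0$ there are an integer $\lambda_1\ge\lambda_0$ and a constant $c_4>0$ with the following property. If $\lambda=\lambda_1$, a node with $b\ge1/32$ and $Y\le Y_0$ splits with conditional probability at least $c_4$ given $\F_\sigma$.
\end{lemma}

\begin{proof}
Restart the process at $\sigma$. Translate $J$, and divide lengths by $r$ and values of functions by $r^2$. Now $J=[-1,1]$ and $Y_0^{-2}\le g\le\eps_0b$ on $J$. The function $\varphi''$ still takes values in $[1/3,1]$, and it varies by at most $2r_0$ on $J$. Let $\delta<1/Y_0$ be a small constant such that $\lambda_1=2400/\delta$ is an integer.

\textit{Step 1: a strictly convex target.} Apply Lemma \ref{lem:complete} to $A$ and $B+\delta^2$, with margin $1/100$. Let $\bar A,\bar B$ be the resulting functions and $F=\varphi-\bar A$. Both $\bar A$ and $F$ are convex on $J$, with second derivatives at most $1$. Since $|\bar A-M_\sigma|\le g$, both $f=\bar A$ and $f=F$ satisfy
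$$\int_J(1-|x|)f''(x)\,\rmd x=\Delta_Jf\ge\frac b3-4\eps_0b\ge\frac1{100}.$$
Hence $\int_{J_*}f''\ge3/400$, where $J_*=[-\frac{19}{20},\frac{19}{20}]$.

Let $f_\delta(x)$ be the average of $f$ over $[x-\delta,x+\delta]$. Then $f_\delta$ is convex, $0\le f_\delta-f\le\delta^2/6$, and $f_\delta''$ is Lipschitz with constant $1/(2\delta)$. For small $\delta$, the two closed subsets of $J_*$ defined by $\bar A_\delta''\ge1/400$ and by $F_\delta''\ge1/400$ are non-empty. They cover $J_*$, because $\bar A_\delta''+F_\delta''\ge1/3$. So they share a point $x_0$, and
\begin{equation}\label{eq:strict}
\bar A_\delta''\ge\frac1{800}\quad\text{and}\quad F_\delta''\ge\frac1{800}\qquad\text{for }|x-x_0|\le\frac\delta{400}.
\end{equation}
Put $x_\pm=x_0\pm1/40$ and $G=F_\delta-\frac{\delta^2}6\max_J\varphi''$. On $[x_-,x_+]$ we have $\bar B=F$, and therefore
\begin{equation}\label{eq:target}
A\le\bar A_\delta,\qquad B\le F-\delta^2\le G,\qquad\varphi-r_0\delta^2\le\bar A_\delta+G\le\varphi.
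\end{equation}

\textit{Step 2: its tangents can be inserted.} Let $I$ be the interval with centre $x_0$ and radius $\delta/800$. Let $f$ and $k$ be tangents of $\bar A_\delta$ and $G$ at points of $I$. By \eqref{eq:strict}, $\bar A_\delta-f$ and $G-k$ are at least $c\delta$ at $x_\pm$, with an absolute constant $c$. For small $\delta$, the convex functions $\bar A-f$ and $\bar B-k$ are thus at least $\delta^2$ at $x_\pm$. They are at most $\delta^2/6$ at the points of tangency. It follows that
$$f\le\bar A-\delta^2\quad\text{and}\quad k\le\bar B-\delta^2\qquad\text{on }J\setminus[x_-,x_+].$$
In particular $f\le A$ and $k\le B$ at the endpoints of $J$. Any finite family of such tangents satisfies \eqref{eq:compat} on $J$. This follows from \eqref{eq:target} on $[x_-,x_+]$, and from $\bar A+\bar B\le\varphi$ elsewhere.

\textit{Step 3: conclusion.} Put $\zeta=r_0\delta^2$ and take tangents along a grid of mesh $\sqrt\zeta$ in $I$. By Lemma \ref{lem:steer}, with probability at least $c_4=c_4(\delta)$ we have
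$$A_{\sigma'}\ge\bar A_\delta-2\zeta,\qquad B_{\sigma'}\ge G-2\zeta\qquad\text{on }I.$$
By \eqref{eq:M} and \eqref{eq:target}, the functions $M_{\sigma'}$ and $\varphi-M_{\sigma'}$ then exceed these two lower bounds by amounts in $[0,5\zeta]$. Cut $I$ into three intervals of radius $1/\lambda_1$. On each of them, \eqref{eq:strict} shows that both functions have second difference at least
$$\frac1{800\lambda_1^2}-10\zeta\ge\frac1{1600\lambda_1^2}.$$
So each of the three has $b_{\sigma'}\ge1/1600\ge b/800$, and the node splits.
\end{proof}

\subsection{Frequency of splitting}

Let $C_0\ge1$ be an admissible value of $C(\lambda_0)$ in Lemma \ref{lem:child}(b). Put $Y_0=1000C_0$, and take $\lambda_1$ from Lemma \ref{lem:split}. Call a node \textit{ready} if $b\ge1/32$ and $Y\le Y_0$. From now on we use $\lambda=\lambda_1$ for ready nodes and $\lambda=\lambda_0$ for the others.

Any node is then the root of an infinite tree. A sequence $\omega\in\{0,1\}^{\mathbb N}$ selects a line of descent $(J_k,\sigma_k)_{k\ge0}$, the digit $\omega_k$ choosing the child when the $k$-th node splits. Let $R_k(\omega)$ be the number of splits among the first $k$ nodes of this line.

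\begin{proposition}\label{prop:freq}
There is a constant $c_5>0$ such that, for every root and every $\omega$, almost surely $\liminf_kR_k(\omega)/k\ge c_5$.
\end{proposition}

\begin{proof}
For a node put $V=Y+4C_0/b\ge1$, and let $V'$ be the value at the selected child. Let $\chi=1$ if the node is ready or splits, and $\chi=0$ otherwise. We claim that, for a large constant $\kappa\ge16\cdot800$,
\begin{equation}\label{eq:lyap}
\E[\kappa^{-\chi}V'\mid\F_\sigma]\le V/2.
\end{equation}
We use Lemma \ref{lem:child} in three cases.

If $b<1/32$, then $\kappa^{-\chi}/b'\le1/(16b)$, whether or not the node splits. The left-hand side of \eqref{eq:lyap} is at most $Y/\lambda_0+C_0/b+C_0/(4b)\le V/2$.

If $b\ge1/32$ and $Y>Y_0$, then $\kappa^{-\chi}/b'\le36$. The left-hand side is at most $Y/\lambda_0+32C_0+144C_0\le Y/2$.

If the node is ready, then $\chi=1$ and $\E[V'\mid\F_\sigma]$ is bounded by a constant. So it suffices to take $\kappa$ large.

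By \eqref{eq:lyap}, given the root, $2^k\kappa^{-(\chi_0+\dots+\chi_{k-1})}V_k$ is a non-negative supermartingale. It is therefore a.s.\ bounded. Since $V_k\ge1$,
$$\chi_0+\dots+\chi_{k-1}\ge\frac{\log2}{\log\kappa}\,k-O(1).$$
Let $Q_k$ be the number of ready nodes among the first $k$. The left-hand side is at most $R_k+Q_k$. Lemma \ref{lem:split} and the law of large numbers for martingales with bounded increments give $R_k\ge c_4Q_k-o(k)$. The proposition follows.
\end{proof}

\subsection{The lower bound on the dimension}\label{sec:lower}

In one of our finitely many charts, $\Sigma$ meets $(-\frac12,\frac12)$. Let $J$ be an interval with rational endpoints and radius at most $r_0$ whose interior meets $\Sigma$. Neither $A_\infty$ nor $B_\infty$ is affine on $J$, so $b_\infty(J)>0$. Hence $(J,\sigma)$ satisfies the conditions defining a node for every large integer $\sigma$. There are countably many such deterministic pairs. We may therefore fix one, and work on the $\F_\sigma$-measurable event that it is a node.

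By Proposition \ref{prop:freq} and Fubini's theorem, almost surely
\begin{equation}\label{e:fub}
\liminf_kR_k(\omega)/k\ge c_5\quad\text{for almost every }\omega,
\end{equation}
where $\omega$ is distributed as a sequence of fair coin tosses. Put
$$\Theta=800\lambda_1,\qquad\alpha=c_5\,\frac{\log2}{\log\Theta}.$$
Each generation divides $b$ by at most $800$ and $r$ by at most $\lambda_1$. By \eqref{eq:stable}, there is a random $c>0$ such that every node $J'$ of generation $k$ satisfies
\begin{equation}\label{eq:curv}
\min\{\Delta_{J'}A_\infty,\Delta_{J'}B_\infty\}\ge c\,\Theta^{-k}|J'|.
\end{equation}
The same holds for the middle interval of any split producing that generation.

Each node meets $\Sigma$, so the point $x(\omega)$ common to all $J_k(\omega)$ lies in $\Sigma$. Thus $y(\omega)=A_\infty'(x(\omega))$ is the first coordinate of a point of $\mathcal C$. Let $\mu$ be the law of $y(\omega)$.

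If $J_k(\omega)\ne J_k(\omega')$, then a middle interval of some generation $j\le k$ lies between $x(\omega)$ and $x(\omega')$. By \eqref{eq:curv}, $A_\infty'$ increases by at least $c\Theta^{-k}$ across this interval. Consequently
$$\mu\big((y(\omega)-c\Theta^{-k},\,y(\omega)+c\Theta^{-k})\big)\le2^{-R_k(\omega)}.$$
By \eqref{e:fub} and the mass distribution principle, the projection of $\mathcal C$ on the first axis has Hausdorff dimension at least $\alpha$. So $\dim_H\mathcal C\ge\alpha$, and the proof of Theorem \ref{thm:shape} is complete.\qed

\section{Sides and area of the approximating bodies}\label{sec:sides}

We first improve Proposition \ref{prop:gap}(c) away from $\Sigma$.

\begin{lemma}\label{lem:away}
Fix $\eps\in(0,1/3)$ and put $\rho(\theta)=\min\{1,\dist(\theta,\Sigma)\}$. Almost surely, for all large $t$ and all $\theta$ with $\rho(\theta)\ge t^{-1/3+\eps}$,
$$h_{K(t)}(u_\theta)-h_{K_\infty}(u_\theta)\le4t^{-1+\eps}/\rho(\theta).$$
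\end{lemma}

\begin{proof}
Consider the annular sectors $\{v-su_\psi:\psi\in I_1,\ s\in I_2\}$, where $|v|\le1$, $I_1$ is an arc, $I_2\subset[\frac12,2]$ is an interval, and $|I_1||I_2|\ge t^{-1+\eps}$. Replace $I_1,I_2$ by their middle halves and round all parameters to multiples of $\lfloor t\rfloor^{-3}$. This shows that each sector contains a member of a deterministic family of polynomially many sets of area at least $ct^{-1+\eps}$. By the Borel--Cantelli lemma, a.s.\ for large $t$, every such sector contains a Poisson point which arrived by time $t$.

Let $\theta\in U_v$ satisfy $\rho=\rho(\theta)\ge t^{-1/3+\eps}$. We prove the bound at $\theta$ and at $\theta+\pi$. Put $y=2t^{-1+\eps}/\rho$, so that $y\le2t^{-2\eps}\rho^2$. Move the origin to $v$. For $|\psi-\theta|\le\rho$, the body $K_\infty$ contains the segment $[0,-u_\psi]$, and
$$h_{K_\infty}(u_\psi)=0,\qquad h_{K_\infty}(-u_\psi)=1.$$

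Every Poisson point in $K_\infty$ is accepted. So $P_t$ contains points $-s_\pm u_{\psi_\pm}$ with $s_\pm\ge1-y$ and $\theta-\rho\le\psi_-\le\theta\le\psi_+\le\theta+\rho$. By \eqref{eq:sandwich}, $h_{K(t)}(u_{\psi_\pm})\le y$. Sublinearity gives $h_{K(t)}(u_\theta)\le y/\cos\rho\le2y$, which is the bound at $\theta$.

For the bound at $\theta+\pi$, it suffices by \eqref{eq:sandwich} to show that $h_{P_t}(u_\theta)>-2y$. Assume the contrary. Since $h_{P_t}(u_{\theta\pm\rho})\le0$, sublinearity gives
$$h_{P_t}(u_\vartheta)\le-y\qquad\text{for }|\vartheta-\theta|\le\rho/2.$$
Take a Poisson point $p=-su_\psi$, arrived by time $t$, with $1<s\le1+y$ and $|\psi-\theta|\le\rho/4$. We claim that, for all $\vartheta$,
$$h_{P_t}(u_\vartheta)-\langle p,u_\vartheta\rangle\le1.$$
This is clear when $|\vartheta-\theta|\le\rho/2$. The set of $\vartheta$ such that $\langle p,-u_\vartheta\rangle>h_{K_\infty}(-u_\vartheta)$ is an arc containing $\psi$. It misses $\theta\pm\rho/2$, because $(1+y)\cos(\rho/4)\le1$ for large $t$. So for $|\vartheta-\theta|>\rho/2$ the left-hand side is at most $h_{K_\infty}(u_\vartheta)+h_{K_\infty}(-u_\vartheta)=1$, and the claim holds.

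The claim says that $p\in K(t)$. Hence $p$ was accepted when it arrived, and $p\in K_\infty$. This contradicts $s>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sides}]
Since $\per K_\infty=\pi$,
$$\per K(t)-\pi=\int_0^{2\pi}\big(h_{K(t)}-h_{K_\infty}\big)(u_\theta)\,\rmd\theta.$$
Put $\rho_t=t^{-1/3+\eps}$. Where $\rho(\theta)<\rho_t$, the integrand is at most $t^{-2/3+\eps}$ for large $t$, by \eqref{eq:sandwich} and Proposition \ref{prop:gap}(c). Elsewhere we use Lemma \ref{lem:away}. By \eqref{eq:mink}, with a random constant $C$,
$$\per K(t)-\pi\le Ct^{-2/3+\eps}\rho_t^{1-\beta}+Ct^{-1+\eps}\rho_t^{-\beta}\le Ct^{-1+\beta/3+2\eps}.$$
As $\eps$ is arbitrary, this and \eqref{eq:mixed} prove the assertions on perimeter and area.

An accepted point changes $K(t)$ only if it lies outside $P_{t-}^{**}$. By \eqref{eq:mixed} and \eqref{eq:dual}, changes occur at rate
$$\area(P_t^*\setminus P_t^{**})\le\per P_t^*-\per P_t^{**}=2(\per K(t)-\pi).$$
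The process counting the changes is a time-changed Poisson process. So there are a.s.\ at most $t^{\beta/3+o(1)}$ changes by time $t$. An intersection of $m$ unit discs has at most $m$ sides, and the upper bound on the number of sides follows.

For the lower bound we use the tree of Section \ref{sec:lower}. A node $J_k(\omega)$ is selected by the coins with probability $2^{-R_k(\omega)}$. By \eqref{e:fub}, generation $k$ therefore has at least $\Theta^{(\alpha-o(1))k}$ nodes, and they are pairwise disjoint. On each of them, \eqref{eq:curv} shows that $A_\infty$ and $B_\infty$ have second differences at least $c\Theta^{-2k}$, with $c>0$ random.

The function $H_t(x)=h_{K(t)}((x,1))$ lies between $A_\infty$ and $A_\infty+g_t$. Take $k=\lfloor(\frac13-\eps)\log t/\log\Theta\rfloor$. By Proposition \ref{prop:gap}(c), for large $t$ neither $H_t$ nor $\varphi-H_t$ is affine on any node of generation $k$.

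On the other hand, if $K(t)$ has $S$ sides, then at most $2S$ points cut the chart into intervals of two kinds. On the normals at a vertex, $H_t$ is affine. On the normals along a side, $\varphi-H_t$ is affine. Each node of generation $k$ must contain one of these points. Hence
$$2S\ge t^{(1/3-\eps)\alpha-o(1)}.$$
We let $\eps\to0$ and return to discrete time as in Section \ref{sec:prelim}.
\end{proof}

\end{document}
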